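\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\CN}{\mathbb{C}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\DC}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\HH}{\mathrm{HH}}
\numberwithin{equation}{section}

\begin{document}

\title[The phantom on the plane blown up at eleven points]{An elementary proof for the phantom on the plane blown up at eleven points}
\author{Claude}
\date{Autonomous unpublished manuscript}

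\begin{abstract}
We give a short proof of the theorem of Ma--Xiong--Yang and of Kemboi et al.\ that an explicit sequence of $14$ line bundles on the blow-up of the complex projective plane at $11$ general points is exceptional, and that its orthogonal complement is a non-trivial universal phantom. The earlier proofs rest on computer-assisted cases of the SHGH conjecture. We replace this input by an estimate for the order of vanishing of a polynomial along the cubic $y=x^{3}$. The proof also needs neither heights of exceptional collections nor motives.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof that a certain rational surface carries a phantom. Let $\DC(X)$ be the bounded derived category of coherent sheaves on a smooth complex projective variety $X$. A \emph{phantom} on $X$ is an admissible subcategory $\A\subset\DC(X)$ whose Grothendieck group $K_{0}(\A)$ and Hochschild homology $\HH_{\bullet}(\A)$ are both zero. Non-trivial phantoms were first found on varieties of general type \cite{GO13,BGKS15}. Del Pezzo surfaces have none \cite{Pir23}, but Krah \cite{Kra24} discovered one on the blow-up of $\PB^{2}$ at $10$ general points. Ma, Xiong and Yang \cite{MXY25} and, independently, Kemboi et al.\ \cite{KKL+26} then found the following analogue for $11$ points.

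Let $Y$ be the blow-up of $\PB^{2}$ at general points $p_{1},\dots,p_{11}$. Throughout, \emph{general} means that the configuration lies in a suitable non-empty Zariski open subset of $(\PB^{2})^{11}$. Write $H$ for the pull-back of a line and $E_{i}$ for the exceptional curve over $p_{i}$, and put
$$
D_{i}:=-3H+\sum_{j=1}^{11}E_{j}-E_{i}\quad(1\leq i\leq 11),
\qquad
F:=-10H+3\sum_{j=1}^{11}E_{j}.
$$

\begin{thm}[{\cite[Theorem 1.1]{MXY25}, \cite[Theorem 1.1]{KKL+26}}]\label{main-thm}
The line bundles $\CO_{Y}$, $\CO_{Y}(D_{1}),\dots,\CO_{Y}(D_{11})$, $\CO_{Y}(F)$, $\CO_{Y}(2F)$ form an exceptional collection. In the resulting semi-orthogonal decomposition
$$
\DC(Y)=\langle \A_{Y},\CO_{Y},\CO_{Y}(D_{1}),\dots,\CO_{Y}(D_{11}),\CO_{Y}(F),\CO_{Y}(2F)\rangle,
$$
the component $\A_{Y}$ is a non-trivial universal phantom.
\end{thm}

The proofs in \cite{MXY25} and \cite{KKL+26} follow Krah's three steps, and so does ours. In those papers each step appeals to a substantial theorem. We replace each of these by a direct argument.

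\begin{enumerate}
\item \emph{Exceptionality.} The main difficulty is to show that certain linear systems are empty, for instance that of curves of degree $20$ with eleven general points of multiplicity $6$. Both papers use the computer-assisted theorem of Dumnicki and Jarnicki \cite{DJ07} that the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) conjecture holds for multiplicities at most $11$, together with a lemma on $(-1)$-curves. (The later paper \cite{MXY26} treats other collections by Dumnicki's diagram-cutting method.) We obtain the four non-obvious cases from a single inequality, Lemma \ref{weight-bound}, which is proved by substituting $y=x^{3}$ in a polynomial.

\item \emph{Non-fullness.} Both papers use Kuznetsov's height \cite{Kuz15}, which is defined through normal Hochschild cohomology. A second argument in \cite{MXY25} uses a spectral sequence from \cite{Mat25}. We observe instead that every object generated by the collection has locally free cohomology sheaves, so that no skyscraper sheaf is generated.

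\item \emph{Universality.} Both papers use the results of Gorchinskiy and Orlov \cite{GO13} on $K$-motives. We compare two semi-orthogonal decompositions of a product.
\end{enumerate}

The ideas behind these arguments have earlier sources. In (1) we let the points collide along an arc having high contact with a fixed plane curve. This is the specialization method of Ro\'e and Harbourne \cite{Roe01,Har01,HR04}, which we express through a monomial valuation as in \cite{DHKRS17}. The mechanism in (2) goes back to Ringel \cite{Rin76}. Kuznetsov, Liu and Perry \cite{KLP26} use the same $\Hom$-vanishing hypothesis to restrict the standard t-structure to the subcategory generated by a collection, in order to construct t-structures on phantoms. The statement needed in (3) is \cite[Lemma 2.5]{KKL+26}. Our contribution is to show that one explicit collision suffices for Theorem \ref{main-thm}, and so to obtain a proof that can be checked entirely by hand.

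Section \ref{sec-prelim} lists the standard facts that we use and proves the two categorical lemmas. Section \ref{sec-curves} treats the linear systems, and Section \ref{sec-proof} deduces the theorem.

\section{Preliminaries}\label{sec-prelim}

\subsection{Semi-orthogonal decompositions}

Let $X$ and $Z$ be smooth complex projective varieties. Objects $L_{1},\dots,L_{l}$ of $\DC(X)$ form an \emph{exceptional collection} if $\RHom(L_{i},L_{i})=\CN$ for all $i$ and $\RHom(L_{j},L_{i})=0$ for $i<j$. For a triangulated subcategory $\A\subset\DC(X)$, we write $\A\boxtimes\DC(Z)$ for the thick subcategory of $\DC(X\times Z)$ generated by the exterior products $A\boxtimes G$ with $A\in\A$ and $G\in\DC(Z)$.

\begin{defn}
An admissible subcategory $\A\subset\DC(X)$ is a \emph{universal phantom} if $\A\boxtimes\DC(Z)$ is a phantom for every smooth projective variety $Z$.
\end{defn}

We use three standard facts.

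\begin{enumerate}
\item[(F1)] An exceptional collection gives a semi-orthogonal decomposition $\DC(X)=\langle\A,L_{1},\dots,L_{l}\rangle$ into admissible subcategories, where $\A=\langle L_{1},\dots,L_{l}\rangle^{\perp}$. The objects of $\langle L_{i}\rangle$ are the finite direct sums of shifts of $L_{i}$ \cite{Bon90}. The collection is called \emph{full} if $\A=0$.

\item[(F2)] A semi-orthogonal decomposition $\DC(X)=\langle\A_{1},\dots,\A_{r}\rangle$ induces one of $\DC(X\times Z)$, with admissible components $\A_{i}\boxtimes\DC(Z)$ \cite[Proposition 5.1]{Kuz11}. If $L$ is exceptional, then by the K\"unneth formula $G\mapsto L\boxtimes G$ identifies $\DC(Z)$ with $\langle L\rangle\boxtimes\DC(Z)$.

\item[(F3)] Given a semi-orthogonal decomposition of $\DC(X)$, the group $K_{0}(X)$ and the finite-dimensional vector space $\HH_{\bullet}(X)$ are the direct sums of the corresponding invariants of the components. For Hochschild homology, see \cite[Corollary 7.5]{Kuz09}.
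\end{enumerate}

\begin{lem}\label{universal}
Assume that $\DC(X)$ has a full exceptional collection $M_{1},\dots,M_{l}$, and let $L_{1},\dots,L_{l}$ be an exceptional collection of the same length. Then $\A:=\langle L_{1},\dots,L_{l}\rangle^{\perp}$ is a universal phantom, possibly zero.
\end{lem}

\begin{proof}
We have $\ZN^{l}\cong K_{0}(X)\cong K_{0}(\A)\oplus\ZN^{l}$. Hence $K_{0}(\A)=0$, and the classes $[L_{i}]$ generate $K_{0}(X)$. Put $\A_{Z}:=\A\boxtimes\DC(Z)$. By (F2),
\begin{align*}
\DC(X\times Z)&=\langle M_{1}\boxtimes\DC(Z),\dots,M_{l}\boxtimes\DC(Z)\rangle\\
&=\langle\A_{Z},L_{1}\boxtimes\DC(Z),\dots,L_{l}\boxtimes\DC(Z)\rangle.
\end{align*}
By the first decomposition, $K_{0}(X\times Z)$ is generated by the classes $[M_{j}\boxtimes G]$, and therefore by the classes $[L_{i}\boxtimes G]$. The second then gives $K_{0}(\A_{Z})=0$. The two decompositions also give $\HH_{\bullet}(Z)^{\oplus l}\cong\HH_{\bullet}(\A_{Z})\oplus\HH_{\bullet}(Z)^{\oplus l}$, so $\HH_{\bullet}(\A_{Z})=0$ by counting dimensions.
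\end{proof}

\subsection{A criterion for non-fullness}

\begin{lem}\label{not-full}
Let $L_{1},\dots,L_{l}$ be an exceptional collection of vector bundles on $X$ with $\Hom(L_{i},L_{j})=0$ for all $i<j$. If $\dim X>0$, then the collection is not full.
\end{lem}

\begin{proof}
We show by induction on $l$ that each cohomology sheaf of an object $G\in\langle L_{1},\dots,L_{l}\rangle$ has a finite filtration with quotients among $L_{1},\dots,L_{l}$. The case $l=0$ is trivial. For $l>0$, take an exact triangle $G''\to G\to G'$ with $G''\in\langle L_{l}\rangle$ and $G'\in\langle L_{1},\dots,L_{l-1}\rangle$. The connecting maps $\CH^{q}(G')\to\CH^{q+1}(G'')$ are zero, because the source is filtered by $L_{1},\dots,L_{l-1}$ and the target is a direct sum of copies of $L_{l}$. So the sequences
$$
0\longrightarrow\CH^{q}(G'')\longrightarrow\CH^{q}(G)\longrightarrow\CH^{q}(G')\longrightarrow0
$$
are exact, which completes the induction. In particular every $\CH^{q}(G)$ is locally free, and $G$ cannot be the skyscraper sheaf of a point.
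\end{proof}

\subsection{Blow-up of $\PB^{2}$ at eleven points}

The surface $Y$ has a full exceptional collection of length $3+11=14$, by Beilinson's theorem \cite{Bei78} and Orlov's blow-up formula \cite{Orl92}. Its Picard group is freely generated by $H,E_{1},\dots,E_{11}$, and $K_{Y}=-3H+\sum_{i}E_{i}$. For $D=dH-\sum_{i}m_{i}E_{i}$, the Riemann--Roch formula reads
\begin{equation}\label{RR}
\chi(\CO_{Y}(D))=\frac{(d+1)(d+2)}{2}-\sum_{i=1}^{11}\frac{m_{i}(m_{i}+1)}{2}.
\end{equation}
If $d$ and the $m_{i}$ are non-negative, then $H^{0}(\CO_{Y}(D))$ is the space of forms of degree $d$ with multiplicity at least $m_{i}$ at each $p_{i}$. The class $H$ is nef, and the $E_{i}$ are the only irreducible curves on which it has degree zero. Hence
\begin{equation}\label{obvious}
H^{0}(\CO_{Y}(D))=0\quad\text{if } d<0,\ \text{ or if } D=E_{j}-E_{i}\text{ with } i\neq j.
\end{equation}

\section{Plane curves with eleven multiple points}\label{sec-curves}

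Let $x,y$ be coordinates on an affine chart $\CN^{2}\subset\PB^{2}$. We identify the forms of degree $d$ with the space $V_{d}\subset\CN[x,y]$ of polynomials of degree at most $d$. Degrees of polynomials in two variables always refer to $x$ and $y$. Put
$$
t:=x-1,\qquad z:=y-x^{3}-(x-1)^{10},
$$
so that $\CN[x,y]=\CN[t,z]$. We will place the eleven points on the curve $z=0$ and let them collide at $t=z=0$. The limit is controlled by the \emph{weight} of a non-zero polynomial $f=\sum c_{ab}t^{a}z^{b}$, defined by
$$
v(f):=\min\{a+11b\mid c_{ab}\neq0\}.
$$
The weight of a product is the sum of the weights. The cubic $g:=y-x^{3}=z+t^{10}$ has weight $10$.

\begin{lem}\label{weight-bound}
If $3\nmid d$, then $v(f)<\frac{10}{3}d-1$ for every non-zero $f\in V_{d}$.
\end{lem}

\begin{proof}
Write $f=g^{k}h$ with $g\nmid h$. Then $h\in V_{e}$ for $e:=d-3k$, and $e\geq1$ because $3\nmid d$. The polynomial $h(x,x^{3})$ is non-zero. Let $n$ be its order of vanishing at $x=1$.

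The substitution $y=x^{3}$ sends $y^{e}$ to $x^{3e}$, and it sends every other monomial $x^{a}y^{b}$ of $V_{e}$ to a power of $x$ with exponent $a+3b\leq 3e-2$. So $h(x,x^{3})$ has degree at most $3e$ and has no term $x^{3e-1}$. It is therefore not a scalar multiple of $(x-1)^{3e}$, and $n\leq3e-1$.

In the coordinates $t,z$ the same substitution is $z=-t^{10}$. It sends $t^{a}z^{b}$ to $\pm t^{a+10b}$, and $a+10b\geq\frac{10}{11}(a+11b)$. Thus $n\geq\frac{10}{11}v(h)$. Combining the two bounds, we get
\[
v(f)=10k+v(h)\leq10k+\tfrac{11}{10}(3e-1)<10k+\tfrac{10}{3}e-1=\tfrac{10}{3}d-1.\qedhere
\]
\end{proof}

\begin{prop}\label{empty}
Let $d,m_{1},\dots,m_{11}$ be non-negative integers such that $3\nmid d$ and $\sum_{i}m_{i}\geq\frac{10}{3}d-1$. If $p_{1},\dots,p_{11}$ are general, then no non-zero $f\in V_{d}$ has multiplicity at least $m_{i}$ at $p_{i}$ for all $i$.
\end{prop}

\begin{proof}
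The multiplicity conditions are linear equations on $V_{d}$ whose coefficients are polynomials in the coordinates of the points. Having only the zero solution is a Zariski open condition, so it is enough to find one configuration with this property.

For $s=(s_{1},\dots,s_{11})\in\CN^{11}$, let $W_{s}\subset V_{d}$ be the space of those $f=\sum_{b}f_{b}(t)z^{b}$ such that
\begin{equation}\label{divides}
\prod_{i=1}^{11}(t-s_{i})^{\max\{m_{i}-b,\,0\}}\quad\text{divides}\quad f_{b}(t)\qquad\text{for all } b\geq0.
\end{equation}
The product is monic in $t$, of degree independent of $s$. Taking remainders therefore presents $W_{s}$ as the kernel of a matrix whose entries are polynomials in $s$.

If $f\in W_{0}$ is non-zero, then each of its monomials $t^{a}z^{b}$ satisfies $a\geq\sum_{i}(m_{i}-b)$, that is, $a+11b\geq\sum_{i}m_{i}$. This contradicts Lemma \ref{weight-bound}. Hence $W_{0}=0$, and so $W_{s}=0$ for all $s$ in a Zariski neighbourhood of $0$.

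Choose such an $s$ with distinct entries, and let $p_{i}$ be the point $(t,z)=(s_{i},0)$. A polynomial has multiplicity at least $m_{i}$ at $p_{i}$ exactly when it lies in the ideal $(t-s_{i},z)^{m_{i}}$. If $f\in V_{d}$ lies in all of these ideals, then it satisfies \eqref{divides}, so $f\in W_{s}=0$.
\end{proof}

\section{Proof of Theorem \ref{main-thm}}\label{sec-proof}

Denote the line bundles of Theorem \ref{main-thm}, in the given order, by $L_{0},\dots,L_{13}$. For $a<b$ we have $L_{a}\otimes L_{b}^{-1}=\CO_{Y}(D)$, where $D=dH-\sum_{k}m_{k}E_{k}$ is one of the divisors in the table below. The multiplicities are listed up to order, and exponents indicate repetition.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
D & d & (m_{k}) & \sum_{k}m_{k} & \chi(\CO_{Y}(D))\text{, by \eqref{RR}}\\
\hline
D_{i}-D_{j}=E_{j}-E_{i} & 0 & (1,-1,0^{9}) & 0 & 1-1\\
-D_{i} & 3 & (0,1^{10}) & 10 & 10-10\\
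D_{i}-F & 7 & (3,2^{10}) & 23 & 36-6-10\cdot3\\
-F & 10 & (3^{11}) & 33 & 66-11\cdot6\\
D_{i}-2F & 17 & (6,5^{10}) & 56 & 171-21-10\cdot15\\
-2F & 20 & (6^{11}) & 66 & 231-11\cdot21
\end{array}
$$

\begin{lem}\label{exceptional}
For general points $p_{1},\dots,p_{11}$, the collection $L_{0},\dots,L_{13}$ is exceptional.
\end{lem}

\begin{proof}
Every line bundle on the rational surface $Y$ is exceptional. So we must show that $\CO_{Y}(D)$ has no cohomology for each of the finitely many divisors $D$ in the table. In every row $\chi(\CO_{Y}(D))=0$. Moreover $H^{2}(\CO_{Y}(D))\cong H^{0}(\CO_{Y}(K_{Y}-D))^{\vee}=0$ by Serre duality and \eqref{obvious}. It remains to show that $H^{0}(\CO_{Y}(D))=0$.

For the first row this is \eqref{obvious}. For the second it says that no cubic passes through ten general points, which holds because $\dim V_{3}=10$. In the other four rows $3\nmid d$ and $\sum_{k}m_{k}=\lfloor 10d/3\rfloor$, so Proposition \ref{empty} applies.
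\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Lemma \ref{exceptional} and (F1) give the semi-orthogonal decomposition, with $\A_{Y}=\langle L_{0},\dots,L_{13}\rangle^{\perp}$. For $a<b$ we have $\Hom(L_{a},L_{b})=H^{0}(\CO_{Y}(-D))$ with $D$ in the table, and this space is zero by \eqref{obvious}. Hence $\A_{Y}\neq0$ by Lemma \ref{not-full}. Finally, $Y$ has a full exceptional collection of length $14$, so $\A_{Y}$ is a universal phantom by Lemma \ref{universal}.
\end{proof}

\begin{rem}
(1) The last four rows of the table satisfy Nagata's inequality $\sum_{k}m_{k}<d\sqrt{11}$. That inequality therefore cannot take the place of Proposition \ref{empty}.

(2) Lemmas \ref{universal} and \ref{not-full} apply without change to Krah's collection on the blow-up at ten points. We do not give a new proof that his collection is exceptional.
\end{rem}

\end{document}
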